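\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Algebraic curves of constant torsion]{Algebraic curves and knots\\ of constant torsion}
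\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth closed space curve of constant nonzero torsion is a $\cC^\infty$ limit of nonsingular real algebraic curves with the same torsion, whose isomorphism type may be prescribed. Consequently algebraic curves of constant torsion obey the $\cC^1$-dense $h$-principle, and every knot type contains a curve of constant torsion given by trigonometric polynomials. We also embed every compact Riemann surface in $\CP^3$ with constant torsion. These results address a problem raised by Darboux in 1887.
\end{abstract}

\maketitle

\section{Introduction}

The problem of finding the algebraic curves of constant torsion goes back to Darboux \cite{darboux}; see \cite{darmois} for its history. The classical memoirs on the subject \cite{koenigs,lyon,fouche,fabry,gambier,darmois} produced special families, including real curves and curves of positive genus. Further closed examples, some of them knotted, appear in \cite{weiner,calini-ivey,bates-melko}. Recently Ghomi and Raffaelli \cite{ghomi-raffaelli} proved that \emph{smooth} curves of constant torsion are $\cC^1$-dense among closed space curves, and so realize all knot types. Here we show that the algebraic curves of constant torsion are dense among the smooth ones, and that they realize every abstract algebraic curve, without singularities.

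By a \emph{real algebraic curve} we mean a compact connected Riemann surface $X$ with an antiholomorphic involution $\sigma$ whose fixed point set $\Gamma$ is nonempty. Then $\Gamma$, the \emph{real locus} of $X$, is a finite union of circles. A map $f$ from $X$ to $\CP^3\supset\CC^3\supset\R^3$ is \emph{real} if $f\circ\sigma=\ol f$. Let $\Imm^k(\Gamma,\R^3)$ be the space of $\cC^k$ immersions, and $|\cdot|_k$ be the $\cC^k$ norm. The torsion $\tau$ of a curve with curvature $\kappa>0$ is determined, in any parametrization, by
\begin{equation}\label{eq:torsion}
\det(f',f'',f''')=\tau\,\langle f'\times f'',f'\times f''\rangle.
\end{equation}
We extend $\langle\cdot,\cdot\rangle$ and $\times$ bilinearly to $\CC^3$. A meromorphic curve in $\CC^3$, or its extension to $\CP^3$, \emph{has torsion} $\tau$ if \eqref{eq:torsion} holds and the two sides do not vanish identically.

\begin{theorem}\label{thm:main}
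Let $X$ be a real algebraic curve with real locus $\Gamma$, and suppose that $f\in\Imm^\infty(\Gamma,\R^3)$ has $\kappa>0$ and constant torsion $\tau\neq0$. Then for every $k\geq 2$ and $\epsilon>0$ there is a real holomorphic embedding $\tilde f\colon X\to\CP^3$ with torsion $\tau$ such that $\tilde f(\Gamma)\subset\R^3$ and $|\tilde f-f|_k\leq\epsilon$ on $\Gamma$. Furthermore, given any nonconstant meromorphic function $\chi$ on $X$ with $|\chi|=1$ on $\Gamma$, we may require that the points which $\tilde f$ sends to infinity be the zeros and poles of $\chi$.
\end{theorem}

Since $\tilde f$ embeds all of $X$, its image is a nonsingular algebraic curve whose set of real points is exactly $\tilde f(\Gamma)$. A function $\chi$ always exists: take $\chi=(h-i)/(h+i)$ for a nonconstant real meromorphic function $h$. When $X=\CP^1$, $\sigma(z)=1/\ol z$, and $\chi=z$, the map $\tilde f$ is a Laurent polynomial, so $\tilde f(e^{it})$ is a trigonometric polynomial. Combining Theorem \ref{thm:main} with the smooth $h$-principle (Lemma \ref{lem:smooth}), we obtain a $\cC^1$-dense $h$-principle, in the sense of Gromov \cite{gromov}, for algebraic curves:

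\begin{corollary}\label{cor:knots}
For any real algebraic curve $X$, every $f\in\Imm^1(\Gamma,\R^3)$ is a $\cC^1$ limit of real holomorphic embeddings $X\to\CP^3$ with constant torsion and with $\kappa>0$ on $\Gamma$. In particular:
\begin{enumerate}
\item[(i)] Every tame link with as many components as $\Gamma$ is isotopic to the real locus of a nonsingular algebraic curve, isomorphic to $X$, with $\kappa>0$ and $\tau=1$.
\item[(ii)] Every tame knot is isotopic to a knot with $\kappa>0$ and $\tau=1$ whose coordinates are trigonometric polynomials.
\end{enumerate}
\end{corollary}

The classical authors also studied complex curves. Their main tool, and ours, is the formula $df=B\times dB$, which recovers a curve of torsion $1$ from its binormal $B$. In the complex setting $B$ takes values in the quadric $Q\coloneqq\{v\in\CC^3:\langle v,v\rangle=1\}$. We say that $B$ is \emph{nonflat} if $\det(B,B',B'')\not\equiv0$.

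\begin{theorem}\label{thm:complex}
Every compact connected Riemann surface $X$ admits a holomorphic embedding in $\CP^3$ with torsion $1$. Furthermore, let $U\subsetneq X$ be open, and $f\colon U\to\CC^3$ satisfy $df=B\times dB$ for a holomorphic map $B\colon U\to Q$ which is nonflat on each component. Then $f$ is a locally uniform limit of such embeddings.
\end{theorem}

Theorem \ref{thm:complex} parallels Bryant's theorem \cite{bryant} that every compact Riemann surface embeds in $\CP^3$ as a Legendrian curve. That result rests on an integral-free formula for Legendrian curves. No such formula is available here: the equation $df=B\times dB$ defines a plane field with growth vector $(2,3,5)$ on $\CC^3\times Q$, which fails Cartan's criterion \cite{cartan}. Thus we have to construct meromorphic maps $B\colon X\to Q$ for which all periods and residues of $B\times dB$ vanish.

We confine the poles of $B$ to a fixed finite set, so that the number of these conditions does not grow with the degree, and build $B$ by composing rotations about moving algebraic axes (Lemma \ref{lem:span}). In genus zero this step amounts to the density of polynomial loops \cite[Sec.~3.5]{pressley-segal}, and the epicycles in \cite{bates-melko} are simple instances of the construction. The periods are then removed by the period dominating sprays of Alarc\'on and Forstneri\v c \cite{alarcon-forstneric}, which Alarc\'on and L\'arusson \cite{alarcon-larusson} have adapted to algebraic immersions directed by cones. The main difficulty is to obtain an embedding. The usual transversality argument requires many variations, but these raise the degree, and then new double points may arrive from infinity. We avoid this circularity by means of binormals which have high degree but only a few terms. These have enough variations within their own degree (Lemma \ref{lem:sparse}).

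\begin{note}
These theorems determine which abstract curves occur in Darboux's problem, and which curves the solutions approximate. They do not list the solutions or bound their degrees. Moreover, in contrast to the smooth theory \cite{ghomi-raffaelli}, the method does not carry over to constant curvature, where the corresponding formula $df=T|dT|$ involves a square root. We do not know whether Corollary \ref{cor:knots} holds for curvature.
\end{note}

\section{Reduction to the Binormal}\label{sec:reduction}

If $f$ has $\kappa>0$, then the Frenet equations give $B\times dB=\tau\,df$. Conversely, if $B$ is a curve in $Q$ and $f'=B\times B'$, then
$$
f'\times f''=\det(B,B',B'')\,B,\qquad\quad \det(f',f'',f''')=\det(B,B',B'')^2.
$$
So $f$ has torsion $1$ wherever $\det(B,B',B'')\neq0$. Multiplying a curve by a constant divides its torsion by that constant; hence we may assume that $\tau=1$ in Theorem \ref{thm:main}.

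Corollary \ref{cor:knots} follows from Theorem \ref{thm:main} once we apply the next lemma to each component of $\Gamma$ with a common value of $\tau$. The lemma is due to Ghomi and Raffaelli \cite{ghomi-raffaelli}. We include a short proof based on the binormal.

\begin{lemma}\label{lem:smooth}
Let $f$ be a closed $\cC^1$ immersed curve in $\R^3$, and $\epsilon>0$. For every sufficiently large constant $\tau$ there is a closed $\cC^\infty$ curve $\tilde f$ with $\tilde\kappa>0$, torsion $\tau$, and $|\tilde f-f|_1\leq\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $f$ is smooth and has unit speed. For $w\in\R^3$ with $|w|\leq1/2$, set $\rho\coloneqq|f'+w|$, $T\coloneqq(f'+w)/\rho$, and $L\coloneqq\oint\rho$. Let $N$ be a periodic unit vector field orthogonal to $T$ which depends smoothly on $w$. For a small fixed $\delta>0$ and a large integer $n$, put
$$
\theta\coloneqq\frac{2\pi n}{L}\int_0^t\rho,\qquad u\coloneqq\cos\theta\,N+\sin\theta\,T\times N,\qquad B\coloneqq\cos\delta\,u+\sin\delta\,T.
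$$
With $c_n\coloneqq2\pi n\cos^2\delta/L$ we have, uniformly in $w$,
\begin{gather*}
B\times B'/c_n=f'+w-\tan\delta\,\rho\,u+O(1/n),\\
\det(B,B',B'')=(\theta')^3\cos^2\delta\sin\delta+O(n^2)>0.
\end{gather*}
Integration by parts gives $\int_0^t\rho\,u=O(1/n)$. So the mean of $B\times B'/c_n$ is $w+O(1/n)$, which vanishes for some $w=O(1/n)$ by Brouwer's theorem. Then $f(0)+\int_0^tB\times B'/c_n$ is a closed curve with positive curvature and torsion $c_n$, whose $\cC^1$ distance from $f$ is at most $\tan\delta+O(1/n)$. Since $c_n\to\infty$ and $c_{n+1}/c_n\to1$, dilations close to the identity yield all large values of $\tau$.
\end{proof}

We will prove Theorems \ref{thm:main} and \ref{thm:complex} together, and refer to them as the \emph{real case} and the \emph{complex case}. In the real case set $S\coloneqq\Gamma$, and note that $\chi\circ\sigma=1/\ol\chi$. In the complex case let $S\subset U$ be a compact smoothly bounded domain, possibly disconnected, on which we wish to approximate $f$. Choose a meromorphic function on $X$ with a pole in each component of $X\setminus S$ and none on $S$. Adding a large constant, we obtain a function $\chi$ which has no zeros on $S$ either. \emph{In the complex case all reality conditions below are to be ignored.}

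Let $D_+$ and $D_-$ be the divisors of poles and zeros of $\chi$, with supports $P_+$ and $P_-$. Set $P\coloneqq P_+\cup P_-$ and $M\coloneqq X\setminus P$. A function or $1$-form is \emph{regular} if it is meromorphic on $X$ and holomorphic on $M$. Writing $L(D)$ for the Riemann--Roch space of a divisor $D$, we see that the algebra $A$ of regular functions is the union of the spaces
$$
A_m\coloneqq L(mD_++mD_-),\qquad\text{and that}\qquad \chi^{\pm m}A_m=L(2mD_\pm).
$$
A \emph{unit field} is a regular map $M\to Q$, and a \emph{frame} is a regular map $M\to\SO(3,\CC)$. A unit field $B$ is \emph{exact} if $B\times dB$ has no periods on $M$. Then the primitives of $B\times dB$ are regular, and we call them the \emph{integrals} of $B$. If $B$ is real, then so is any integral which takes a real value at one point of $\Gamma$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$.

\begin{proposition}\label{prop:approx}
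There are real frames $W$ such that $We_3$ is exact and nonflat, and has a real integral which is arbitrarily $\cC^k$-close to $f$ on $S$.
\end{proposition}

\begin{proposition}\label{prop:embed}
Let $W$ be a real frame such that $We_3$ is exact and nonflat. Then $We_3$ is a locally uniform limit on $M$ of exact nonflat real unit fields whose integrals have poles at all points of $P$ and extend to embeddings $X\to\CP^3$.
\end{proposition}

These propositions yield both theorems. Indeed, the embeddings in Proposition \ref{prop:embed} have torsion $1$. After translations they converge locally uniformly on $M$, and hence in $\cC^k$ on $S$, to the integral given by Proposition \ref{prop:approx}. For the first sentence of Theorem \ref{thm:complex}, let $U$ be a coordinate disk and $B(z)=(\cos z,\sin z,1)/\sqrt2$.

\section{Constructing Unit Fields}\label{sec:fields}

For $\xi\in\CC^3$ let $R(\xi)\in\SO(3,\CC)$ be the exponential of $v\mapsto\xi\times v$. If $Y\in Q$ and $\theta\in\CC$, then
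\begin{equation}\label{eq:rotation}
R(\theta Y)v=\cos\theta\,v+\sin\theta\,Y\times v+(1-\cos\theta)\langle Y,v\rangle Y.
\end{equation}
So rotation through a constant real angle about a real unit field is a real frame. Here we show that there are many such axes. Set $\nu_\pm\coloneqq(e_1\mp ie_2)/2$, so that $\langle\nu_\pm,\nu_\pm\rangle=0$ and $\langle\nu_+,\nu_-\rangle=1/2$. For an integer $m>0$ and $0<r<1$ define
\begin{align*}
b=b_{m,r}&\coloneqq r\big(\chi^{2m}\nu_++\chi^{-2m}\nu_-\big)+\sqrt{1-r^2}\,e_3,\\
v_\pm&\coloneqq r\chi^{\mp m}e_3-2\sqrt{1-r^2}\,\chi^{\pm m}\nu_\pm.
\end{align*}
Then $b$ is a real unit field, and $v_+$, $v_-$ form a basis of $b^\perp$ at each point of $M$. Let $\cY_m$ be the set of all unit fields in $A_{2m}^3$.

\begin{lemma}\label{lem:manifold}
For all large $m$, and all $0<r<1$, the set $\cY_m$ is a complex manifold near $b$. Its tangent space at $b$ contains $av_\pm$ for every $a\in A_m$.
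\end{lemma}

\begin{proof}
The set $\cY_m$ is a fiber of the map $A_{2m}^3\ni Y\mapsto\langle Y,Y\rangle\in A_{4m}$. The image of the derivative of this map at $b$ is
$$
\chi^{2m}A_{2m}+\chi^{-2m}A_{2m}+A_{2m}=L(4mD_+)+L(4mD_-)+A_{2m}.
$$
Let $h\in A_{4m}$. If $m$ is so large that the divisors $2mD_\pm$ are nonspecial, then there are $h_\pm\in L(4mD_\pm)$ such that the poles of $h-h_\pm$ on $P_\pm$ are bounded by $2mD_\pm$. Thus $h-h_+-h_-\in A_{2m}$, and the derivative is onto. Its kernel contains $av_\pm$, since these maps lie in $A_{2m}^3$ and are orthogonal to $b$.
\end{proof}

The manifold $\cY_m$ is invariant under the conjugation $Y\mapsto\ol{Y\circ\sigma}$. So near $b$ its real points lie in it as $\R^n$ lies in $\CC^n$. In particular, real tangent vectors span the tangent space at $b$, and no proper analytic subset contains all real points near $b$.

\begin{lemma}\label{lem:span}
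The real unit fields span $A^3$. Consequently, for every real $\xi\in A^3$, the map $R(\xi)$ is a locally uniform limit on $M$ of real frames.
\end{lemma}

\begin{proof}
The complex span of the real unit fields is invariant under $\SO(3)$, which spans all $3\times3$ matrices. So it has the form $\mathcal A^3$ for a subspace $\mathcal A\subset A$. If $Y_1$, $Y_2$ are real unit fields, then so are $R(\pm\pi Y_1/2)Y_2$, and by \eqref{eq:rotation} their difference is $2Y_1\times Y_2$. Hence $\mathcal A^3$ is closed under the cross product, and $\mathcal A$ is an algebra. It contains $\chi$, because $\chi\nu_++\chi^{-1}\nu_-$ is a real unit field. The real tangent vectors of $\cY_m$ at $b$ lie in the finite dimensional space $\mathcal A^3\cap A_{2m}^3$, and therefore so does $av_+$ for each $a\in A_m$. The third coordinate shows that $a\chi^{-m}\in\mathcal A$. Thus $A_m\subset\mathcal A$ for all large $m$, which proves the first claim.

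Now a real $\xi$ may be written as $\sum c_iY_i$, where the $Y_i$ are real unit fields. Taking real parts, we may assume that the $c_i$ are real. By the Lie product formula, the real frames $\big(\prod_iR(c_iY_i/n)\big)^n$ converge locally uniformly to $R(\xi)$.
\end{proof}

A unit field $Y$ determines a holomorphic map $[Y]\colon X\to\CP^2$. We say that $Y$ is \emph{ordinary} if it has a pole of order at least $2$ at each point of $P$, and $[Y]$ is injective on $P$ with nonzero derivative there.

\begin{lemma}\label{lem:ordinary}
There exists an ordinary real unit field.
\end{lemma}

\begin{proof}
Write $Y\in\cY_m$ as $y_+\nu_++y_-\nu_-+y_3e_3$. If $Y$ is close to $b$, then the poles of $y_\pm$ on $P_\pm$ have the largest orders allowed in $A_{2m}$. So $\phi_\pm\coloneqq y_3/y_\pm$ is holomorphic at $P_\pm$. The derivative of $\phi_\pm$ at $b$ in the direction $av_\mp$ is $a\chi^{\mp m}$. These functions fill $L(2mD_\mp)$, and so for large $m$ they have arbitrary $1$-jets on $P_\pm$. Hence, for $Y$ outside a proper analytic subset, $\phi_\pm$ is injective on $P_\pm$ with nonzero derivative there. Furthermore $[Y](P_+)$ and $[Y](P_-)$ are disjoint, as they are close to $[\nu_+]$ and $[\nu_-]$. Thus a generic real $Y$ near $b$ is ordinary.
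\end{proof}

\section{Removing the Periods}\label{sec:periods}

Here we prove Proposition \ref{prop:approx}. We may assume that $k\geq3$. Consider the compact bordered surface $X/\sigma$ in the real case, or the closure of $X\setminus S$ in the complex case. Cut it, along finitely many disjoint smooth arcs which meet the boundary transversely at their end points, into disks each containing exactly one point of the image of $P$. In the complex case call these arcs $\alpha_j$. In the real case each of them lifts to a pair of arcs $\alpha_j$, $\sigma\alpha_j$ in $X$. Let $K\subset M$ be the union of $S$ and all these arcs. Then $M$ deformation retracts onto $K$. In turn $K$ deformation retracts onto a graph $G$ whose edges are these arcs together with some smooth arcs in $S$. In the real case $G=K$.

We need the following forms of the Runge--Mergelyan theorem, due to Behnke--Stein, Royden, and Bishop; see \cite[Secs.~2 and 4]{ffw} and \cite[Sec.~1.12]{afl}. Let $C\subset M$ be a compact set such that each component of $X\setminus C$ meets $P$, for instance $K$ or $G$. Then every continuous function on $C$ which is holomorphic in the interior of $C$ is a uniform limit of regular functions. If $C$ consists of a smoothly bounded domain with finitely many disjoint smooth arcs attached transversely, and the function is $\cC^1$, then the convergence may be taken to be $\cC^1$.

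Let $E$ be the algebra of continuous functions $u\colon K\to\CC$ which are smooth on each arc, and such that $u|_S$ is smooth in the real case, or extends holomorphically to a neighborhood of $S$ in the complex case. The norm of $u\in E$ is the sum of its $\cC^k$ norm on $S$ and of $\int|du|$ over the arcs.

\begin{lemma}\label{lem:dense}
Every real element of $E$ is a limit in $E$ of real regular functions.
\end{lemma}

\begin{proof}
Let $u\in E$. In the real case we may assume, after a small perturbation, that $u|_\Gamma$ is analytic. So in both cases $u|_S$ has a holomorphic extension $u_0$ near $S$. Using a cutoff function, replace $u$ by $u_0$ near the ends of each arc. Since $u-u_0$ is smooth along the arc and vanishes at its ends, this change can be made arbitrarily small in $E$. Now $u$ extends holomorphically to a thin closed neighborhood $S'$ of $S$, and is a $\cC^1$ limit on $S'\cup K$ of regular functions $h$. By Cauchy's estimates the convergence holds in $E$. In the real case we finally replace $h$ by $(h+\ol{h\circ\sigma})/2$.
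\end{proof}

For $B\in E^3$, let $\Pi(B)\in H\coloneqq\Hom(H_1(K),\CC^3)$ be given by the periods of $B\times dB$. Then $\Pi$ is a continuous quadratic map, and a unit field $B$ is exact if and only if $\Pi(B)=0$. In the real case, $\Pi$ carries the conjugation of $E^3$ to the conjugation of $H$ which sends $\eta$ to $\ol{\eta\circ\sigma_*}$. The variation of $B\times dB$ in a direction $V$ is
\begin{equation}\label{eq:variation}
V\times dB+B\times dV=d(B\times V)+2\,V\times dB.
\end{equation}
Given unit fields $Y_1,\dots,Y_N$ and $\lambda\in\CC^N$, we write
$$
R_\lambda\coloneqq R(\lambda_1Y_1)\cdots R(\lambda_NY_N).
$$

\begin{lemma}\label{lem:dominate}
Let $B\in E^3$ take values in $Q$ and be nonflat on each edge of $G$. Then there are real unit fields $Y_1,\dots,Y_N$ such that $\lambda\mapsto\Pi(R_\lambda B)$ has invertible derivative at $0$.
\end{lemma}

\begin{proof}
We have $(\xi\times B)\times dB=\langle\xi,dB\rangle B$. So by \eqref{eq:variation} and Lemma \ref{lem:span} it suffices to show that the periods of $\langle\xi,dB\rangle B$ fill $H$ as $\xi$ ranges over $A^3$. If not, there is a nonzero cycle $\sum w_e\,e$, where $e$ runs over the oriented edges of $G$ and $w_e\in\CC^3$, such that
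$$
\sum_e\int_e\langle w_e,B\rangle\langle\xi,dB\rangle=0
$$
for all $\xi\in A^3$. By approximation this holds for all continuous $\xi\colon G\to\CC^3$. So $\langle w_e,B\rangle\,dB=0$ on $e$. But $e$ contains an interval where $B$, $B'$, $B''$ are independent. There $\langle w_e,B\rangle\equiv0$, and differentiating twice gives $w_e=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
The binormal of $f$ extends from $S$ to a real map $B\in E^3$, with values in $Q$ and nonflat on each edge of $G$, such that $B\times dB$ has a primitive on $K$ which equals $f$ on $S$. Furthermore $B=R(\xi_1)\cdots R(\xi_n)e_3$ for some real $\xi_i\in E^3$.
\end{lemma}

\begin{proof}
Let $Q_0\coloneqq\Sph^2$ in the real case, and $Q_0\coloneqq Q$ in the complex case. The integrals $\oint\gamma\times d\gamma$ over smooth loops $\gamma$ in $Q_0$ form an additive group, since loops may be reversed, or joined by a path traced once in each direction. This group is invariant under rotations, and a circle of radius $r$ about the third axis contributes $2\pi r^2e_3$, where $0\leq r\leq1$ or $r\in\CC$ respectively. So the group is $\R^3$ or $\CC^3$ respectively. Define $B$ on $\alpha_j$ to be a smooth nonflat path in $Q_0$ between the given end values, and insert a loop so that $\int_{\alpha_j}B\times dB$ is the difference of the values of $f$ at the ends of $\alpha_j$. In the real case define $B$ on $\sigma\alpha_j$ by $B\circ\sigma=B$. This proves the first claim.

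In the real case $B$ omits some point $-q\in\Sph^2$. So $B=R(\xi_1)q$, where $\xi_1\in\R^3$ is a smooth function of $B$, and $q=R(\xi_2)e_3$ for a constant $\xi_2\in\R^3$.

In the complex case we use Grauert's Oka principle \cite[Ch.~5]{forstneric}: a null-homotopic holomorphic map from a Stein manifold to a complex homogeneous space is null-homotopic through holomorphic maps. Since $Q\simeq\Sph^2$ is simply connected, this applies to the binormal on $U$, and the resulting homotopy on $S$ extends over the arcs to a continuous homotopy from $e_3$ to $B$ on $K$. Nearby points $q,q'\in Q$ satisfy $q'=R(\xi)q$ for a unique small $\xi\perp q$, which depends holomorphically on $(q,q')$. So subdividing the homotopy gives a factorization in which the $\xi_i$ are continuous on $K$ and holomorphic in its interior. Replace them by uniformly close regular maps, and correct the error by one more factor $R(\xi)$. Then $\xi$ is a holomorphic function of two elements of $E^3$, and thus lies in $E^3$.
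\end{proof}

Now let $B$ be given by Lemma \ref{lem:extend}, and $R_\lambda$ by Lemma \ref{lem:dominate}. By Lemmas \ref{lem:dense} and \ref{lem:span} there are real frames $W_j$ with $W_je_3\to B$ in $E^3$. The holomorphic maps $\lambda\mapsto\Pi(R_\lambda W_je_3)$ converge uniformly near $0$ to $\lambda\mapsto\Pi(R_\lambda B)$, which has a nondegenerate zero at $0$. So for large $j$ they have a unique zero $\lambda^j$ near $0$, and $\lambda^j\to0$. By uniqueness $\lambda^j$ is real. The unit fields $R_{\lambda^j}W_je_3$ are then real and exact. They converge to $B$ in $E^3$, and so they are eventually nonflat. Since $K$ is connected, those integrals which agree with $f$ at a fixed point of $S$ converge to $f$ on all of $S$, in the $\cC^k$ norm. This proves Proposition \ref{prop:approx}.

\section{Controlling the Poles}\label{sec:poles}

Next we prepare for the proof of Proposition \ref{prop:embed} by arranging that the curve is embedded near infinity, and stays so under perturbations. Fix a local coordinate $z$ centered at each $p\in P$. For a meromorphic vector or matrix function $u\not\equiv0$, let $u^p$ denote the leading coefficient of its Laurent series at $p$.

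\begin{lemma}\label{lem:infinity}
Let $B$ be an exact ordinary unit field, and $F\colon X\to\CP^3$ be the extension of an integral of $B$. Then $B$ is nonflat, and $F$ is injective on $P$ with nonzero derivative there. If $B$ has a pole of order $\beta$ at $p$, then its integral has a pole of order $2\beta-1$.
\end{lemma}

\begin{proof}
Write $B=z^{-\beta}w$, where $w=w_0+w_1z+w_2z^2+\cdots$. By assumption $w_0$ and $w_1$ are independent, and $\langle w,w\rangle=z^{2\beta}=O(z^4)$. Thus
$$
\langle w_0,w_0\rangle=\langle w_0,w_1\rangle=0,\qquad\quad 2\langle w_0,w_2\rangle=-\langle w_1,w_1\rangle.
$$
So $w_0$ and $w_1$ span $w_0^\perp$, and $w_0\times w_1$ is a nonzero multiple of $w_0$. Since $\CC^3$ contains no totally isotropic plane, $\langle w_1,w_1\rangle\neq0$. Hence $w_2\notin w_0^\perp$, and $w_0,w_1,w_2$ are independent. In particular $B$ is nonflat. Since $B\times dB=z^{-2\beta}\,w\times w'\,dz$, an integral of $B$ has the form
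$$
z^{1-2\beta}\left(\frac{w_0\times w_1}{1-2\beta}+\frac{w_0\times w_2}{1-\beta}\,z+O(z^2)\right).
$$
The two displayed coefficients are independent. So $dF\neq0$ at $p$, and $F(p)$ is the point $[w_0]=[B](p)$ of the plane at infinity.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $W$ be as in Proposition \ref{prop:embed}. After a change of $W$ which preserves $We_3$, there are real unit fields $Y_1,\dots,Y_N$, and real points $\lambda^0\in\CC^N$ arbitrarily close to $0$, with the following properties.
\begin{enumerate}
\item[(i)] The map $\lambda\mapsto\Pi(R_\lambda We_3)$ vanishes at $\lambda^0$ and is a submersion there.
\item[(ii)] For all $\lambda^1$ in a neighborhood of $\lambda^0$, and all $m$ and $r$, the field $R_{\lambda^1}Wb_{m,r}$ is ordinary. Moreover the orders of the poles of $R_\lambda WY$ are constant for $(\lambda,Y)\in\CC^N\times\cY_m$ near $(\lambda^1,b_{m,r})$.
\end{enumerate}
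\end{lemma}

\begin{proof}
Let $Z$ be the real frame given by $Z\nu_\pm=\chi^{\pm1}\nu_\pm$ and $Ze_3=e_3$. Replace $W$ by $WZ^n$ with $n$ large. Then at each $p\in P_\pm$ the pole of $W\nu_\pm$ dominates $W\nu_\mp$ and $We_3$. So $w_p\coloneqq W^p\nu_\pm\neq0$.

Let $Y_1$ be given by Lemma \ref{lem:ordinary}, and let $Y_2,\dots,Y_N$ consist of two copies of the fields which Lemma \ref{lem:dominate} provides for $We_3$. Then $\lambda\mapsto\Pi(R_\lambda We_3)$ is a submersion at $0$, even when any one coordinate $\lambda_i$ is held fixed. This persists, and $Y_1$ stays ordinary, if we move each $Y_i$ by a small constant rotation in $\SO(3)$. Since $\SO(3)$ spans all matrices, a generic choice of these rotations gives
\begin{equation}\label{eq:generic}
\langle Y_i^p,Y_j^p\rangle\neq0\quad\text{and}\quad\langle Y_i^p,w_p\rangle\neq0\qquad\text{for all $i\neq j$ and $p\in P$}.
\end{equation}
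Near $0$, the real zeros of $\lambda\mapsto\Pi(R_\lambda We_3)$ form a manifold on which each $\lambda_i$ has nonzero differential. So there are real points $\lambda^0$ arbitrarily close to $0$ which satisfy (i) and have no vanishing coordinate.

Now let $p\in P_\pm$, and $\lambda$ be small with no vanishing coordinate. If $Y_i$ has a pole at $p$, then by \eqref{eq:rotation} the frame $R(\lambda_iY_i)$ has a pole of twice that order, with leading coefficient
$$
v\mapsto(1-\cos\lambda_i)\langle Y_i^p,v\rangle Y_i^p.
$$
Otherwise $R(\lambda_iY_i)$ is holomorphic at $p$, and its value there tends to the identity as $\lambda\to0$. Apply these $N$ coefficients successively to $w_p$, omitting the scalars $1-\cos\lambda_i\neq0$. By \eqref{eq:generic} the result has a nonzero limit as $\lambda\to0$. Since $b^p$ is a multiple of $\nu_\pm$, we conclude that for small $\lambda$, independently of $m$ and $r$, the leading coefficients of the factors of $R_\lambda Wb$ have nonzero product. Any $Y\in\cY_m$ near $b$ has poles of the same orders as $b$, and $Y^p$ is near $b^p$. So the product remains nonzero for $R_\lambda WY$, and the order of its pole is the sum of the orders of the factors, which is locally constant.

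Finally write $R_\lambda Wb=R(\lambda_1Y_1)u$. We have just seen that $\langle Y_1^p,u^p\rangle\neq0$. So \eqref{eq:rotation} gives
$$
R_\lambda Wb=(1-\cos\lambda_1)\langle Y_1,u\rangle\big(Y_1+O(1)\big)
$$
near $p$. Since $Y_1$ has a pole of order at least $2$, so does $R_\lambda Wb$, and $[R_\lambda Wb]$ agrees with $[Y_1]$ to first order at $p$. Hence $R_\lambda Wb$ is ordinary.
\end{proof}

\section{Removing the Singularities}\label{sec:embedding}

It remains to prove Proposition \ref{prop:embed}. The variations that we need are supplied by the next lemma, whose point is that $n$ does not depend on $m$, $x$, or $y$. Its proof uses the canonical form of a controllable linear system with one input \cite{brunovsky}.

\begin{lemma}\label{lem:sparse}
Let $\Omega\neq0$ be a finite dimensional space of regular $1$-forms, and set $\Omega_m\coloneqq\sum_{|j|\leq3}\chi^{jm}\Omega$. Then there is an integer $n$ with the following property. For every $m$, every pair of distinct points $x,y\in M$, and every linear functional $\ell$ on $\Omega_m$, there is a function $a\in A_n$, with arbitrarily prescribed $3$-jets at $x$ and $y$, such that
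$$
a\omega\ \text{ is exact on $M$}\qquad\text{and}\qquad\int_y^xa\omega=\ell(\omega),\qquad\text{for all }\omega\in\Omega_m.
$$
\end{lemma}

\begin{proof}
In this proof \emph{bounded} means bounded in terms of $X$, $\chi$, and $\Omega$ only. The degree of a meromorphic function on $X$ is the number of its poles, counted with multiplicity. Set $\partial h\coloneqq\chi\,dh/d\chi$. Boundedness of the degree is preserved by sums, products, quotients, the operator $\partial$, and multiplication by arbitrary constants.

Choose a basis $\omega_i=\chi^{m_i}w_i\,d\chi/\chi$, $i=1,\dots,J$, of $\Omega_m$, where $m_i$ are integers and $w_i\,d\chi/\chi\in\Omega$. Then $J$ and the degrees of the $w_i$ are bounded. Put $w\coloneqq(w_1,\dots,w_J)$, and for $u=(u_1,\dots,u_J)$ define $(\nabla u)_i\coloneqq\partial u_i+m_iu_i$. The equations $a\omega_i=d(\chi^{m_i}u_i)$ then read
\begin{equation}\label{eq:control}
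\nabla u=aw.
\end{equation}
Up to a power of $\chi$, the determinant of $w,\nabla w,\dots,\nabla^{J-1}w$ is the Wronskian, with respect to $\partial$, of the linearly independent functions $\chi^{m_i}w_i$. So it does not vanish identically, and we may write
$$
\nabla^Jw=\sum_{j=0}^{J-1}c_j\nabla^jw,\qquad\quad u=\sum_{j=0}^{J-1}g_j\nabla^jw.
$$
The $m_i$ enter $\nabla$ only as constants. Thus the entries of $\nabla^jw$, $j\leq J$, and the functions $c_j$ have bounded degree. Setting $\psi\coloneqq g_{J-1}$, we find that \eqref{eq:control} is equivalent to
$$
g_{j-1}=-\partial g_j-c_j\psi\quad(1\leq j\leq J-1),\qquad\quad a=\partial g_0+c_0\psi.
$$
Hence the meromorphic solutions of \eqref{eq:control}, whether local or global, are the pairs $(a,u)=\Theta\psi$, where $\psi$ is arbitrary and $\Theta$ is a linear differential operator in $\partial$ of order $J$ whose coefficients have bounded degree. Conversely, $\psi$ is a linear combination of the $u_i$ with coefficients of bounded degree.

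Let $C\subset M$ consist of $x$, $y$, the zeros of $d\chi$, and the poles of the coefficients of $\Theta$. Then $C$ has bounded cardinality. Furthermore there is a bounded integer $q$ such that $\Theta\psi$ vanishes to order at least $4$ at any point of $C$ where $\psi$ vanishes to order at least $q$.

We now choose a holomorphic solution of \eqref{eq:control} near each point of $C$. Near $x$, let $a$ have the prescribed jet, and $\chi^{m_i}u_i$ be the primitive of $a\omega_i$ with value $\ell(\omega_i)$ at $x$. Near $y$ do the same with value $0$. Near the other points take $(a,u)=0$. These solutions correspond to meromorphic germs $\psi_c$, $c\in C$, with poles of bounded order. By the Riemann--Roch theorem there is a meromorphic function $\psi$ on $X$, holomorphic on $M\setminus C$ and with poles of bounded order on $P$, such that $\psi-\psi_c$ vanishes to order at least $q$ at each $c\in C$. Then $(a,u)\coloneqq\Theta\psi$ is regular, and has the same $3$-jets as the local solutions. So $a$ has the required properties. Since its degree is bounded, it lies in $A_n$ for a bounded $n$.
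\end{proof}

Now we prove Proposition \ref{prop:embed}. Let $W$, $R_\lambda$, and $\lambda^0$ be as in Lemma \ref{lem:poles}. By \eqref{eq:rotation}, the entries of all the frames $R_\lambda W$ lie in one finite dimensional space $\mathcal E\subset A$. Let $\Omega$ be spanned by the forms $g\,dh$ and $gh\,d\chi/\chi$, where $g,h\in\mathcal E$, and let $n$ be given by Lemma \ref{lem:sparse}. Fix $m\geq n$ so large that Lemma \ref{lem:manifold} applies.

As $r\to0$, we have $b=b_{m,r}\to e_3$ locally uniformly on $M$. So, by Lemma \ref{lem:poles}(i), for small $r$ there is a real $\lambda^1$ close to $\lambda^0$ at which $\lambda\mapsto\Pi(R_\lambda Wb)$ vanishes and is a submersion. The exact real unit field
$$
B\coloneqq R_{\lambda^1}Wb
$$
is as close as we wish to $We_3$ on any given compact subset of $M$. Near $s_0\coloneqq(\lambda^1,b)$, the pairs $s=(\lambda,Y)\in\CC^N\times\cY_m$ for which $B_s\coloneqq R_\lambda WY$ is exact form a complex manifold $\Sigma$, invariant under conjugation. Let $f_s$ be the integral of $B_s$ which vanishes at a fixed point of $S$, and $F_s\colon X\to\CP^3$ be its extension. By Lemmas \ref{lem:poles}(ii) and \ref{lem:infinity}, for $s$ near $s_0$ the fields $B_s$ are ordinary and nonflat, and $f_s$ has a pole of constant order at each point of $P$. So $F_s(x)$ is holomorphic in $(s,x)$. It suffices now to find real $s\in\Sigma$, arbitrarily close to $s_0$, for which $F_s$ is an embedding.

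\begin{lemma}\label{lem:submersion}
For all distinct $x,y\in M$, the following maps are submersions at $s_0$:
\begin{enumerate}
\item[(i)] the map $\Sigma\ni s\mapsto f_s(x)-f_s(y)\in\CC^3$;
\item[(ii)] the map which sends $s\in\Sigma$ to the $3$-jet of $B_s$ at $x$, in the manifold of $3$-jets of curves in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $V_\pm\coloneqq R_{\lambda^1}Wv_\pm$ form a basis of $B^\perp$ at each point of $M$. By the definitions of $b$ and $v_\pm$, the components of $V_\pm\times dB$ lie in $\Omega_m$. Let $a\in A_n\subset A_m$ be any of the functions given by Lemma \ref{lem:sparse}. Then $av_\pm$ is tangent to $\cY_m$ by Lemma \ref{lem:manifold}, and $aV_\pm\times dB$ is exact. So by \eqref{eq:variation} the vector $(0,av_\pm)$ is tangent to $\Sigma$. The corresponding variation of $B$ is $aV_\pm$. Since the $3$-jet of $a$ at $x$ is arbitrary, (ii) follows.

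If $a(x)=a(y)=0$, then by \eqref{eq:variation} the variation of $f_s(x)-f_s(y)$ is $2\int_y^xaV_\pm\times dB$. Since $V_\pm$ and $dB$ are orthogonal to $B$, we have $V_\pm\times dB=\phi_\pm B$ for scalar $1$-forms $\phi_\pm$. One of these does not vanish identically, because $dB\not\equiv0$. For that sign, the components of $\phi_\pm B$ are linearly independent, since $B$ is nonflat. So $\ell$ may take arbitrary values on them, which gives (i).
\end{proof}

Say that $(s,x,y)\in\Sigma\times X\times X$ is \emph{singular} if either $x\neq y$ and $F_s(x)=F_s(y)$, or $x=y$ and $dF_s(x)=0$. We claim that near each point $(s_0,x,y)$ the singular triples lie in an analytic set of dimension less than $\dim\Sigma$. This will finish the proof. Indeed, by compactness of $X\times X$, the parameters $s$ near $s_0$ for which $F_s$ is not an embedding then lie in the projections of finitely many such sets, and hence in countably many complex submanifolds of positive codimension in $\Sigma$. Each of these meets the real points of $\Sigma$ in a set of measure zero.

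If $(s_0,x,y)$ is not singular, then neither is any nearby triple. If it is singular, then $x,y\in M$ by Lemma \ref{lem:infinity}. When $x\neq y$, Lemma \ref{lem:submersion}(i) shows that the nearby singular triples form a manifold of dimension $\dim\Sigma+2-3$, as claimed.

Suppose then that $x=y$. Let $z$ be a local coordinate centered at $x$. Applying a fixed element of $\SO(3,\CC)$ to all the curves, we may assume that $B(0)=e_3$. Since $B\times B'=0$ at $0$, and $\langle B,B'\rangle=0$, we have $B'(0)=0$. The nearby singular triples are the zeros of the holomorphic map
$$
\Delta(s,z,\zeta)\coloneqq\frac{f_s(z)-f_s(\zeta)}{z-\zeta}\in\CC^3.
$$
A variation $V$ of $B$ changes $\Delta(s_0,0,0)=B(0)\times B'(0)$ by $e_3\times V'(0)$. So, by Lemma \ref{lem:submersion}(ii), the first two components $(\Delta_1,\Delta_2)$ form a submersion with respect to $s$. Near $(s_0,0,0)$ their zero set is therefore a connected manifold $\Sigma'$, of the same dimension as $\Sigma$, in which the points with $z\neq\zeta$ are dense. It is enough to show that $\Delta_3\not\equiv0$ on $\Sigma'$.

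By Lemma \ref{lem:submersion}(ii) there is $s_1$ arbitrarily close to $s_0$ with
$$
B_{s_1}(0)=e_3,\qquad B_{s_1}'(0)=0,\qquad\det\big(e_3,B_{s_1}''(0),B_{s_1}'''(0)\big)\neq0.
$$
Then $(s_1,0,0)\in\Sigma'$. If $\Delta_3\equiv0$ on $\Sigma'$, there is a sequence of triples $(s,c+h,c-h)\to(s_1,0,0)$, with $h\neq0$, such that
\begin{equation}\label{eq:loop}
\int_{c-h}^{c+h}B_s\times dB_s=0.
\end{equation}
After applying elements of $\SO(3,\CC)$ which tend to the identity, we may assume that $B_s(c)=e_3$. For $t\in[-1,1]$, let $u(t)\in\CC^2$ consist of the first two components of $B_s(c+ht)$. Then, in the $\cC^1$ norm,
$$
u(t)=u_1ht+u_2h^2t^2+u_3h^3t^3+O(h^4),
$$
where the vectors $u_i\in\CC^2$ converge, and $\det(u_2,u_3)$ has a nonzero limit. The third component of $B_s(c+ht)$ is $1+O(|u|_1^2)$ in the same norm. So the first two components of \eqref{eq:loop} give $u(1)-u(-1)=O(|u|_1^3)$, that is,
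$$
u_1h+u_3h^3=O\big(|h|^4+|u_1h|^3\big).
$$
It follows that $u_1h=-u_3h^3+O(h^4)$, and $u(t)=u_2h^2t^2+u_3h^3(t^3-t)+O(h^4)$. Consequently the third component of the integral in \eqref{eq:loop} is
$$
\int_{-1}^1\det(u,u')\,dt=h^5\det(u_2,u_3)\int_{-1}^1(t^4+t^2)\,dt+O(h^6),
$$
which is not zero for small $h$. This contradiction establishes the claim. Thus Proposition \ref{prop:embed} is proved, and with it Theorems \ref{thm:main} and \ref{thm:complex}.

\end{document}
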